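\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}\,}

\begin{document}
\title{Closed manifolds realizing colored regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S17, 57R85; Secondary 57S12, 05C15}
\keywords{Colored regular graph, moment graph, skeletal expansion,
equivariant bordism}

\begin{abstract}
Bao and L\"u realized an $(n+1)$-valent graph with a good
$(\Z_2)^{n+1}$-coloring as a moment graph, provided that it has an
$n$-skeletal expansion. We remove this hypothesis and obtain a locally
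standard action whose orbit space has exactly one face for each nest of the
graph. This proves both of their conjectures. For $(\Z_2)^k$-colored graphs of
any valence we give a necessary and sufficient condition for realizability,
and we show that the equivariant one-skeleton may be forced to have extra
components. For tori this never happens: every signed GKM graph is the entire
one-skeleton of a closed almost complex manifold.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Goresky, Kottwitz and MacPherson \cite{GKM} records the smallest
orbits of a torus action in a labelled graph. It has a mod $2$ counterpart for
$G=(\Z_2)^k$ (\cite{BGH}, \cite{L1}), which we recall first. Let $G$ act
effectively on a closed connected manifold $X$ with a finite nonempty fixed
set. The tangent space at a fixed point splits into lines, on which $G$ acts
through nonzero weights $\rho\in\Hom(G,\Z_2)$. If $\rho$ occurs once, the
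component of $X^{\ker\rho}$ through the point is a circle containing one more
fixed point, and we draw an edge of color $\rho$ between the two. When no
weight is repeated, for instance when $\dim X=k$, these edges form the
\emph{moment graph} of $X$.

The realization problem asks which abstract colored graphs arise in this way.
For $\dim X=k=n+1$, Bao and L\"u \cite{BL} approached it by attaching a cell to
each of certain subgraphs, called nests. They proved that the graph is
realizable if cells can be attached up to dimension $n$
\cite[Theorem 2.6]{BL}. This hypothesis already fails for some $4$-valent
graphs. They conjectured that it is unnecessary. They also conjectured that
the attaching process can always be completed if compact manifolds are allowed
in place of cells.

Later work has concentrated on the tangent representations, which do not
remember the edges. Using the criterion of tom Dieck \cite{tD} and
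Kosniowski--Stong \cite{KS}, L\"u \cite{L2} showed that a graph with distinct
colors at each vertex has the tangent representations of some action. He
conjectured that such a graph is itself realizable, and asked for a criterion
when colors may repeat. L\"u and Tan \cite{LT} characterized the possible
tangent representations for $\dim X=k$, and pointed out that this leaves the
realization problem open. Recently Li, Chen, L\"u and Shen \cite{LCLS}
characterized them in all dimensions by a parity condition.

For tori, Guillemin and Zara \cite{GZ} realized every signed GKM graph by a
\emph{noncompact} complex manifold. Fixed point data of closed manifolds were
studied by Darby \cite{Da} for torus graphs, and in a project of Carlson, Gamse
and Karshon \cite{Ga}. Goertsches, Konstantis and Zoller (\cite{GKZ1},
\cite{GKZ2}) realized every orientable $3$-valent $T^2$-graph by a closed
$6$-manifold. Their manifolds are moreover equivariantly formal, a property
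that we do not address.

In this article we first prove both conjectures of \cite{BL}, with control of
the fixed set of every subgroup (Theorem~\ref{main}). Next we answer L\"u's
question and prove his conjecture (Theorem~\ref{parity}). We then show that in
this generality $X^{\ker\rho}$ may be forced to have components which the graph
does not record (Theorem~\ref{example}). Finally we prove a compact version of
the theorem of Guillemin and Zara, in every dimension and with no extra
components (Theorem~\ref{torus}).

The obstacle in \cite{BL} is that, after the small nests have been filled in,
the manifold spanned by a larger nest may fail to bound. We avoid it by
constructing all faces at once. The nests define a mod $2$ cycle, Thom's
theorem \cite{T} represents this cycle by a manifold, and the faces are cut out
of that manifold by transversality.

\section{Notation and main results}

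Manifolds and actions are smooth. Graphs are finite, connected, regular of
positive valence and without loops; multiple edges are allowed. We write
$V_\Gamma$ and $E_\Gamma$ for the sets of vertices and edges of $\Gamma$, and
$E_p$ for the set of edges at $p$. Let $G=(\Z_2)^k$. Elements of
$\Hom(G,\Z_2)$ are identified with one-dimensional real representations.

\begin{dfn}
A \emph{$G$-colored graph} is a graph $\Gamma$ with a map
$\alpha:E_\Gamma\to\Hom(G,\Z_2)\setminus\{0\}$ such that
\begin{enumerate}
\item[(P1)] $\alpha(E_p)$ spans $\Hom(G,\Z_2)$ for each vertex $p$;
\item[(P2)] for each edge $e$ with ends $p,q$, the multisets $\alpha(E_p)$ and
$\alpha(E_q)$ agree modulo $\alpha(e)$.
\end{enumerate}
It is \emph{$2$-independent} if the colors at each vertex are distinct. We put
$\tau_p=\bigoplus_{e\in E_p}\alpha(e)$.
\end{dfn}

These are the abstract $1$-skeletons of \cite{L2}. Those of valence $k$ are the
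graphs with a \emph{good} coloring of \cite{BL}. For a subgroup $H\subseteq G$,
let $\Gamma^H$ consist of all vertices and of the edges whose color vanishes on
$H$.

\begin{dfn}
A closed connected $G$-manifold $X$ \emph{realizes} $(\Gamma,\alpha)$ if $X^G$
can be identified with $V_\Gamma$ so that
\begin{enumerate}
\item $T_pX\cong\tau_p$ for each vertex $p$;
\item for each $\rho\ne0$, two vertices lie in the same component of
$X^{\ker\rho}$ if and only if they lie in the same component of
$\Gamma^{\ker\rho}$.
\end{enumerate}
The realization is \emph{exact} if, for each $\rho\neq0$, every component of
$X^{\ker\rho}$ contains a fixed point.
\end{dfn}

Conditions (1) and (2) say that $(\Gamma,\alpha)$ is a colored graph of $X$ in
the sense of \cite{L1}. For a $2$-independent graph they say that it is the
moment graph of $X$.

Suppose now that the valence is $k=n+1$. A \emph{$d$-nest} is a connected
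subgraph $\Delta$ which is maximal among those whose colors span a space
$\Span\alpha(\Delta)$ of dimension $d$. We count $\Gamma$ itself as a nest.

\begin{lem}[cf.\ \cite{BL}, \cite{L2}]\label{nests}
The nests are the components of the graphs $\Gamma^H$. For each vertex $v$, the
map $\Delta\mapsto E_v\cap\Delta$ is an order isomorphism from the nests
containing $v$ to the subsets of $E_v$, and it takes $d$-nests to sets of size
$d$.
\end{lem}

\begin{proof}
By (P2), the edges of $\Gamma^H$ at the two ends of an edge of $\Gamma^H$ have
colors with the same span. Hence
$\Span\alpha(\Delta)=\Span\alpha(E_v\cap\Delta)$ for any component $\Delta$ of
$\Gamma^H$ and any $v\in\Delta$. Such a component is a nest, since a larger
connected subgraph has a color that does not vanish on $H$. Conversely, a nest
$\Delta$ is a component of $\Gamma^H$ for $H$ the annihilator of
$\Span\alpha(\Delta)$. The second assertion follows because $\alpha(E_v)$ is a
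basis.
\end{proof}

We consider three questions.
\begin{enumerate}
\item[(Q1)] Are the nests of a good coloring always the faces of an orbit
space?
\item[(Q2)] Which $G$-colored graphs are realizable?
\item[(Q3)] Can a realization always be chosen to be exact?
\end{enumerate}

\begin{thm}\label{main}
Let $G=(\Z_2)^{n+1}$ with $n\ge1$, and let $(\Gamma,\alpha)$ be any
$(n+1)$-valent graph with a good $G$-coloring. Then $(\Gamma,\alpha)$ is the
moment graph of a closed connected locally standard $G$-manifold $X$ of
dimension $n+1$ such that
\begin{enumerate}
\item the poset of faces of the manifold with corners $X/G$ is isomorphic to
the poset of nests, with $d$-dimensional faces corresponding to $d$-nests;
\item for every subgroup $H$, the components of $X^H$ correspond bijectively to
those of $\Gamma^H$, and corresponding components contain the same vertices.
\end{enumerate}
\end{thm}

For (Q2), call a component of $\Gamma^{\ker\rho}$ a \emph{$\rho$-component} if
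it has at least one edge. By (P2) it is a regular graph. Let $\mu_\beta(p)$ be
the number of edges of color $\beta$ at $p$. We say that a $d$-valent
$\rho$-component $\Delta$ is \emph{even} if
\begin{equation}\label{even}
\sum_{p\in V_\Delta}\ \prod_{\beta\ne0}\binom{\mu_\beta(p)}{j_\beta}\equiv0
\pmod 2
\end{equation}
for all integers $j_\beta\ge0$ with $\sum_\beta j_\beta<d$.

\begin{thm}\label{parity}
A $(\Z_2)^k$-colored graph is realizable if and only if, for every $\rho\ne0$,
all its $\rho$-components are even. In particular, every $2$-independent
colored graph is a moment graph.
\end{thm}

\begin{rem}
The congruences (\ref{even}) are those of \cite{LCLS}. There the sum runs over
all representations with a given restriction to $\ker\rho$; here it runs over a
single component. To see the difference, let $k=2$, with basis $a,b$. Join $p$
to $q$, and $p'$ to $q'$, by two edges of color $a$. Join $p$ to $p'$ with
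color $b$, and $q$ to $q'$ with color $a+b$. The four representations come in
equal pairs, so they are the fixed point data of an action. But
$\mu_b(p)+\mu_b(q)=1$, so the graph is not realizable.
\end{rem}

By Theorem~\ref{main}, the answer to (Q3) is yes for good colorings. In general
it is no.

\begin{thm}\label{example}
There is a $2$-independent $(\Z_2)^6$-colored graph, of valence $22$ and with
$34$ vertices, which has no exact realization.
\end{thm}

Finally, let $T$ be a compact torus. A \emph{signed GKM graph} is a graph with
a nonzero weight $\alpha(e)\in\Hom(T,S^1)$ on each oriented edge, subject to
three conditions. Reversing an edge changes the sign of its weight. The weights
of the edges leaving a vertex are pairwise linearly independent. For each edge
$e$ from $p$ to $q$ there is a bijection $\theta_e$ from the other edges
leaving $p$ to the other edges leaving $q$ such that
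$\alpha(\theta_e(e'))-\alpha(e')\in\Z\alpha(e)$.

\begin{thm}\label{torus}
For every $m$-valent signed GKM graph $(\Gamma,\alpha)$ there is a closed
connected $2m$-dimensional $T$-manifold $X$ with an invariant almost complex
structure such that
\begin{enumerate}
\item $X^T=V_\Gamma$, and the weights of $T_pX$ are those of the edges leaving
$p$;
\item the union of all orbits of dimension at most one consists of almost
complex $2$-spheres, one for each edge, with the fixed points and the weight
prescribed by that edge.
\end{enumerate}
\end{thm}

\section{Manifolds with corners associated with good colorings}

In this section $(\Gamma,\alpha)$ is as in Theorem~\ref{main}. Let $\F$ be the
set of $n$-nests, and let $\F(\Delta)$ be the set of those containing a nest
$\Delta$. By Lemma~\ref{nests}, $|\F(\Delta)|=n+1-d$ for a $d$-nest, and for
each $I\subseteq\F(\Delta)$ there is a unique nest $\Delta_I\supseteq\Delta$
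with $\F(\Delta_I)=I$.

\begin{dfn}
A \emph{labelled manifold} is a compact $(n+1)$-manifold with corners $Q$,
together with a map $\ell$ from $Q$ to the set of nests, with the following
property. If $\ell(x)$ is a $d$-nest $\Delta$, then there is a chart centered
at $x$, with image $\R^d\times[0,\infty)^{\F(\Delta)}$, in which
$$\ell(z,y)=\Delta_{\{F\,\mid\,y_F=0\}}.$$
\end{dfn}

Put $Q_\Delta=\{x\mid\ell(x)\subseteq\Delta\}$. The charts show that, for a
$d$-nest, $Q_\Delta$ is a compact $d$-manifold with corners whose interior is
$\ell^{-1}(\Delta)$. We want every $Q_\Delta$ to be nonempty and connected.
The first step pulls back dual cells by transversality, as in the theory of
mock bundles \cite{BRS}.

\begin{lem}\label{odd}
There is a labelled manifold in which each vertex of $\Gamma$ labels an odd
number of points.
\end{lem}

\begin{proof}
For each nest $\Delta\ne\Gamma$ take a simplex $\sigma_\Delta$ with vertex set
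$\F(\Delta)$, and identify its face spanned by $I$ with $\sigma_{\Delta_I}$.
The result is a finite $n$-dimensional polyhedron $K$. The barycentric
coordinates, extended by zero, give continuous functions $b_F:K\to[0,1]$ for
$F\in\F$. Each edge of $\Gamma$ has two ends, so each $(n-1)$-simplex lies in
exactly two $n$-simplices. Thus $\sum_v\sigma_v$ is a cycle modulo $2$.

By Thom \cite[Th\'eor\`eme III.2]{T}, every mod $2$ homology class of a finite
polyhedron is the image of the fundamental class of a closed smooth manifold.
Choose such an $n$-manifold $M$ and a map $f:M\to K$ with
$f_*[M]=[\sum_v\sigma_v]$.

Let $\varepsilon=1/(4n+4)$. Choose a smooth map $g=(g_F):M\to\R^\F$ with
$|g_F-b_F\circ f|<\varepsilon$ for all $F$. By Sard's theorem, after adding a
small constant vector we may assume that $g$ is transverse to each of the
subspaces $\{y\mid y_F=y_{F'}\text{ for }F,F'\in I\}$, $I\subseteq\F$. Define
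$$Q=\{(x,t)\in M\times\R\mid t\ge0,\ \ 2-t-g_F(x)\ge0\text{ for all }F\},$$
and let $I(x,t)$ be the set of $F$ with $2-t-g_F(x)=0$. This set is empty when
$t=0$. The differentials $dt+dg_F$, $F\in I(x,t)$, are linearly independent: a
relation among them has $\sum c_F=0$ and $\sum c_F\,dg_F=0$, and transversality
then gives $c_F=0$. So $Q$ is a compact manifold with corners.

Label the interior by $\Gamma$, and label all of $M\times\{0\}$ by one fixed
$n$-nest. At any other point $I=I(x,t)$ is nonempty. For $F\in I$, the number
$g_F(x)$ is the largest coordinate of $g(x)$, so
$$b_F(f(x))>\max_{F'}b_{F'}(f(x))-2\varepsilon\ge\frac1{n+1}-2\varepsilon>0.$$
Hence $I$ spans a face $\sigma_\Delta$ of the smallest simplex containing
$f(x)$. Put $\ell(x,t)=\Delta$. For $(x',t')$ near $(x,t)$ we have
$I(x',t')\subseteq I$, and the smallest simplex containing $f(x')$ still has
$\sigma_\Delta$ as a face. Therefore $\ell(x',t')=\Delta_{I(x',t')}$, and $Q$
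is a labelled manifold.

Fix a vertex $v$, and let $U\subseteq M$ be the preimage of the interior of
$\sigma_v$. For $0\le s\le1$ define
$$h_s:U\to\R^{\F(v)}/\R(1,\dots,1)\cong\R^n,\qquad
h_s=\big((1-s)\,b_F\circ f+s\,g_F\big)_{F\in\F(v)}.$$
At a zero $x$ of $h_s$, the numbers $b_F(f(x))$, $F\in\F(v)$, have sum $1$ and
differ by less than $2\varepsilon$. So they all exceed $2\varepsilon$. Thus the
zeros of the homotopy stay in a compact subset of $U$, and $h_0$ and $h_1$ have
the same mod $2$ degree over $0$. For $h_0$ this degree is the coefficient of
$\sigma_v$ in $f_*[M]$, which is $1$. Since $0$ is a regular value of $h_1$,
the map $h_1$ has an odd number of zeros.

At such a zero, $g_F>\varepsilon$ for $F\in\F(v)$ and $g_F<\varepsilon$ for all
other $F$. So the zeros of $h_1$ correspond bijectively to the points of $Q$
labelled by $v$.
\end{proof}

\begin{lem}\label{connected}
There is a labelled manifold in which every $Q_\Delta$ is nonempty and
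connected.
\end{lem}

\begin{proof}
Let two distinct points of a labelled manifold have the same label $\Delta$.
Take disjoint charts at them as in the definition. Delete the set $|u|\le1/2$
from each chart, and identify the two shells $1/2<|u|<2$ by
$u\mapsto u/|u|^2$. This map preserves labels, so we get a new labelled
manifold. If $\Delta$ is a vertex, the two points disappear. Otherwise
$Q_\Delta$ undergoes a connected sum at the two points. The set
$\ell^{-1}(\Delta')$ is unchanged unless $\Delta'\supseteq\Delta$.

Start from Lemma~\ref{odd} and treat the nests in order of increasing
dimension. Cancel points in pairs until each vertex labels exactly one point.
The charts at these points show that no $Q_\Delta$ is empty. For an edge $e$,
the compact $1$-manifold $Q_e$ now has two boundary points, so it is an arc
together with some circles. Sum the circles into the arc. For a nest of
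dimension at least two, sum the components of $Q_\Delta$ together. No step
disturbs a nest treated earlier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $Q$ as in Lemma~\ref{connected}. Its faces are the sets $Q_\Delta$, and
$Q_{\Delta'}\subseteq Q_\Delta$ if and only if $\Delta'\subseteq\Delta$. We
apply the construction of Davis and Januszkiewicz \cite{DJ}, in a form which
displays the smooth structure.

For each $F\in\F$, patch the local coordinates $y_F$ by a partition of unity,
using the constant $1$ in charts which miss $Q_F$. This gives a function
$r_F:Q\to[0,\infty)$ with zero set $Q_F$ and with $dr_F\ne0$ along $Q_F$. Let
$$\widehat X=\{(x,u)\in Q\times\R^\F\mid u_F^2=r_F(x)\text{ for all }F\}.$$
Near a point with $\ell(x)=\Delta$, the functions $z$ and $u_F$,
$F\in\F(\Delta)$, form a chart. These charts make $\widehat X$ a closed smooth
manifold. The group $(\Z_2)^\F$ acts on it by changing the signs of the $u_F$.
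The orbit space is $Q$, and the isotropy group over $\ell^{-1}(\Delta)$ is
$(\Z_2)^{\F(\Delta)}$.

Define $\lambda:(\Z_2)^\F\to G$ by sending the generator $F$ to the nonzero
element annihilated by the colors of $F$. At a vertex $v$ the elements
$\lambda(F)$, $F\in\F(v)$, form the basis dual to $\alpha(E_v)$. Hence
$\lambda$ is onto, and it maps $(\Z_2)^{\F(\Delta)}$ isomorphically onto the
annihilator $\mathfrak g_\Delta$ of $\Span\alpha(\Delta)$. So $\ker\lambda$
acts freely, and $X=\widehat X/\ker\lambda$ is a closed locally standard
$G$-manifold with orbit map $\pi:X\to Q$. This gives (1). There is one fixed
point for each vertex $v$, and its tangent representation is $\tau_v$.

The set $\pi^{-1}(Q_\Delta)$ is the union of the translates of the image of
$Q_\Delta$ under the section $u_F=\sqrt{r_F}$. These translates are connected
and share a fixed point. So $\pi^{-1}(Q_\Delta)$ is connected; in particular
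$X$ is connected. A point over $x$ is fixed by $H$ if and only if
$H\subseteq\mathfrak g_{\ell(x)}$, that is, $\ell(x)\subseteq\Gamma^H$. By
Lemma~\ref{nests}, $X^H$ is therefore the disjoint union of the sets
$\pi^{-1}(Q_\Delta)$ over the components $\Delta$ of $\Gamma^H$. This proves
(2). Taking $H=\ker\rho$ shows that the moment graph is $(\Gamma,\alpha)$.
\end{proof}

This proves the conjecture in Section 2 of \cite{BL}. The conjecture in
Section 5 of \cite{BL} concerns \emph{generalized skeletal expansions}. These
start from $M^1=\Gamma$. At the $j$-th stage each $(j+1)$-nest has been
expanded to a closed $j$-manifold in $M^j$, and $M^{j+1}$ is obtained by
attaching a compact manifold bounded by the disjoint union of these.

\begin{cor}
Every $(n+1)$-valent graph with a good $(\Z_2)^{n+1}$-coloring has a
generalized $(n+1)$-skeletal expansion which is a compact $(n+1)$-manifold with
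boundary. Each nest can be filled by a connected manifold of its own.
\end{cor}

\begin{proof}
Let $M^j$ be the union of the faces of $Q$ of dimension at most $j$. Then
$M^1\cong\Gamma$ and $M^{n+1}=Q$. A $(j+1)$-nest $\Delta$ is expanded in $M^j$
to $\partial Q_\Delta$, and it is filled by $Q_\Delta$.
\end{proof}

\section{Realizable $(\Z_2)^k$-colored graphs}

For a general colored graph we build a manifold for each $\rho$-component,
plumb these together, and close up the boundary. The last step uses the
following lemma. For $r=k$ it is Stong's theorem \cite{S} that an action
without fixed points bounds. We adapt that argument, keeping track of isotropy
groups.

\begin{lem}\label{bound}
Let $0\le r\le k$, and let $M$ be a closed $G$-manifold whose isotropy groups
have rank less than $r$. Let finitely many $G$-vector bundles over $M$ be
given. Then $M$ bounds a compact $G$-manifold whose isotropy groups have rank
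at most $r$, and over which the given bundles extend.
\end{lem}

\begin{proof}
We use induction on $r$. If $r=0$, then $M$ is empty. Otherwise write
$G=\langle t\rangle\times G'$. Let $N$ be the fixed set of $t$ and $\nu$ its
normal bundle. Each given bundle $\xi$ splits over $N$ into the eigenbundles
$\xi_\pm$ of $t$. The isotropy groups of $G'$ on $N$ have rank less than $r-1$.
By induction, applied in each dimension, $N=\partial N'$ for a $G'$-manifold
$N'$ with isotropy groups of rank at most $r-1$, and $\nu,\xi_\pm$ extend to
$G'$-bundles $\nu',\xi'_\pm$. Discard the closed components of $N'$. Let $t$
act trivially on $N'$, by $-1$ on $\nu'$, and by $\pm1$ on $\xi'_\pm$.

Let $G$ act on $M\times[-1,1]$ through the first factor. The involution
$\iota(x,s)=(tx,-s)$ commutes with $G$, and it lifts to the pullback of $\xi$
by the action of $t$. Its fixed set is $N\times\{0\}$, with normal bundle
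$\nu\oplus\R$. Remove an invariant open tubular neighborhood of this set, and
attach the sphere bundle $S(\nu'\oplus\R)$ along $S(\nu\oplus\R)$. Extend
$\iota$ by the antipodal map. On the tubular neighborhood $\xi$ is
equivariantly isomorphic to the pullback of $\xi_+\oplus\xi_-$. So it extends
as the pullback of $\xi'_+\oplus\xi'_-$, with $\iota$ acting by $\pm1$ on
$\xi'_\pm$.

Now $\iota$ acts freely and exchanges the two copies of $M$ in the boundary.
The quotient is a $G$-manifold with boundary $M$, and the bundles descend to
it. Each of its isotropy groups lies in $\langle t\rangle G_x$ for some
$x\in M$, or in $\langle t\rangle\times G'_y$ for some $y\in N'$. Both have
rank at most $r$.
\end{proof}

The plumbing is modelled on the construction of \cite{GZ}. We shall need it
again for tori, so let $A$ denote either $G$ or $T$. The \emph{corank} of a
closed subgroup $H$ is the rank of $G/H$, or the dimension of $T/H$. A
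\emph{block} is a closed connected $A$-manifold $C$ of positive dimension with
an $A$-vector bundle $\nu_C$, such that $C^A$ is finite and nonempty and all
other points have isotropy group $\ker\rho_C$, for one nontrivial character
$\rho_C$.

\begin{lem}\label{plumb}
Let an orthogonal representation $\tau_p$ of $A$ be given for each $p$ in a
finite set $V$. Let finitely many blocks be given, with their fixed sets
identified with subsets covering $V$, and with orthogonal decompositions
$\tau_p=T_pC\oplus(\nu_C)_p$ for $p\in C^A$. Suppose that each $\tau_p$ is the
orthogonal sum of the spaces $T_pC$ over the blocks containing $p$, and that
the characters of these blocks are pairwise linearly independent.

Then there is a compact $A$-manifold $W$ whose interior contains the union $Z$
of the blocks, joined at the points of $V$, such that each $C$ has normal
bundle $\nu_C$ and all isotropy groups on $W\setminus Z$ have corank at least
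two.
\end{lem}

\begin{proof}
Around the fixed points $p$ of $C$ choose disjoint equivariant charts onto the
balls of radius $2$ in $T_pC$, and trivialize $\nu_C$ equivariantly over them.
Give $\nu_C$ an invariant metric which is the standard one over the unit balls.
Let $U_C$ be the set of vectors of length less than $1/2$. Write $x_C$ for the
component of $x\in\tau_p$ in $T_pC$. Then
$$O_{p,C}=\{x\in\tau_p\mid |x_C|<1,\ |x-x_C|<1/2\}$$
is an open subset of both $\tau_p$ and $U_C$. Glue $U_C$ to $U_{C'}$ along
$O_{p,C}\cap O_{p,C'}$ for every common fixed point $p$. On this intersection
$|x_C|$ and $|x_{C'}|$ are less than $1/2$. So if a sequence in it converges in
both $U_C$ and $U_{C'}$, the two limits lie in $\tau_p$ and coincide. The glued
space $U$ is therefore a Hausdorff $A$-manifold, and the zero sections form
$Z$.

Let $x\in U_C$ be a nonzero vector over $c\in C$. Suppose first that $c$ is not
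fixed, and choose $p\in C^A$. As a representation of $\ker\rho_C$, the fiber at
$c$ is isomorphic to $(\nu_C)_p=\bigoplus_{C'\ne C}T_pC'$. So the isotropy
group of $x$ lies in some $\ker\rho_C\cap\ker\rho_{C'}$, which has corank two.
If $c=p$ is fixed, then either $x$ lies in a single summand $T_pC'$, and hence
in $Z$, or it has two nonzero components, and again the corank is at least two.

Finally, choose an invariant function $\phi$ on $U$ with compact support and
equal to $1$ on $Z$. Let $W=\{\phi\ge\delta\}$ for a regular value
$\delta\in(0,1)$.
\end{proof}

\begin{lem}\label{block}
A $d$-valent $\rho$-component $\Delta$ is even if and only if there is a
$d$-dimensional block $C$ with $\rho_C=\rho$, $C^G=V_\Delta$ and
$T_pC\oplus(\nu_C)_p\cong\tau_p$ for all $p\in V_\Delta$.
\end{lem}

\begin{proof}
Choose $t\in G$ with $\rho(t)\ne0$, and let $\chi$ run over the nonzero
characters that vanish on $t$. By (P2), the number
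$n_\chi=\mu_\chi(p)+\mu_{\chi+\rho}(p)$ is the same for all $p\in V_\Delta$.
Put $a_\chi(p)=\mu_{\chi+\rho}(p)$.

The bundle of such a block decomposes under $\ker\rho$ as
$\bigoplus\chi\otimes E_\chi$, where $\ker\rho$ acts trivially on $E_\chi$. So
the block amounts to a closed connected $d$-manifold with an involution $t$
fixing exactly $V_\Delta$, together with $\langle t\rangle$-bundles $E_\chi$ of
rank $n_\chi$ whose $(-1)$-eigenspace at $p$ has dimension $a_\chi(p)$.

Let $\eta$ be the tautological line bundle over $\R P^{d-1}$, and let
$$f_p:\R P^{d-1}\to B=BO(1)\times\prod_\chi BO(n_\chi)$$
classify $\eta$ and the bundles $a_\chi(p)\eta\oplus\R^{n_\chi-a_\chi(p)}$.
Given a block, remove small invariant discs about the fixed points and divide
by $t$. This gives a null-bordism of $\bigsqcup_pf_p$ in $B$. Conversely, given
a null-bordism, pass to the double cover defined by the line bundle. Then cap
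off the boundary spheres by discs carrying product bundles. If $d\ge2$, we
first make the null-bordism connected by interior connected sums; its double
cover is then connected, being nontrivial over the boundary. If $d=1$, then
$\Delta$ is an edge, and we take the null-bordism to be an interval. Thus a
block exists if and only if $\bigsqcup_pf_p$ bounds.

A singular manifold bounds if and only if all its Stiefel--Whitney numbers
vanish \cite[(17.2)]{CF}. We have $w_j(a\eta)=\binom aj w_1(\eta)^j$, while
$w_1(\eta)$ and the tangent classes of $\R P^{d-1}$ do not depend on $p$. So
the condition is that
$$\sum_{p\in V_\Delta}\ \prod_l\binom{a_{\chi_l}(p)}{j_l}\equiv0\pmod2
\qquad\text{whenever }\sum_l j_l<d,$$
where the $\chi_l$ need not be distinct. Both these products and those in
(\ref{even}) are integer-valued polynomials of degree less than $d$ in the
variables $a_\chi$. Both families contain the products
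$\prod_\chi\binom{a_\chi}{j_\chi}$ with $\sum j_\chi<d$, which form a
$\Z$-basis of all such polynomials. Hence the two conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
Suppose that $X$ realizes $(\Gamma,\alpha)$, and let $\Delta$ be a
$\rho$-component. The component of $X^{\ker\rho}$ containing $V_\Delta$, with
its normal bundle, is a block as in Lemma~\ref{block}. So $\Delta$ is even.

Conversely, suppose that all $\rho$-components are even, and choose a block for
each of them. The tangent spaces at $p$ of the blocks containing $p$ are the
isotypical summands of $\tau_p$. So Lemma~\ref{plumb} gives a manifold $W$. The
isotropy groups on $\partial W$ have rank less than $k-1$. By
Lemma~\ref{bound}, $\partial W$ bounds a $G$-manifold $Y$ without fixed points.
The set $Z$ is connected; let $X$ be the component of $W\cup_{\partial W}Y$
containing it. Then $X^G=V_\Gamma$ and $T_pX\cong\tau_p$. Each block $C$ is a
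component of $X^{\ker\rho_C}$, since $\ker\rho_C$ fixes no nonzero vector of
$\nu_C$. A vertex with no edge of color $\rho$ is isolated in $X^{\ker\rho}$.
Hence $X$ realizes $(\Gamma,\alpha)$.

In a $2$-independent graph each $\rho$-component is a single edge, and
(\ref{even}) says only that it has an even number of ends.
\end{proof}

\section{A $(\Z_2)^6$-colored graph with no exact realization}

Let $a_1,\dots,a_5,b$ be a basis of $\Hom(G,\Z_2)$, and put
$a_6=a_1+\dots+a_5$. Let $D$ be the span of the $a_i$. There is a linear map
$D\to\Z_2$ sending all six $a_i$ to $1$. Its fibers $D_0$ and $D_1$ have $16$
elements each. Let $\Gamma$ have vertices $p_0$, $p_1$ and $q_w$ for $w\in D$,
and the following edges:
\begin{enumerate}
\item six edges between $p_0$ and $p_1$, colored $a_1,\dots,a_6$;
\item an edge of color $b+w$ between $p_\epsilon$ and $q_w$, for each
$w\in D_\epsilon$;
\item an edge of color $w+w'$ between $q_w$ and $q_{w'}$, whenever $w+w'$ is
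one of the $a_i$ or a nonzero element of $D_0$.
\end{enumerate}
The sets of colors at $p_\epsilon$ and at $q_w$ are, respectively,
$$\{a_1,\dots,a_6\}\cup(b+D_\epsilon),\qquad
\{a_1,\dots,a_6\}\cup(D_0\setminus\{0\})\cup\{b+w\}.$$
Each consists of $22$ distinct vectors and spans. Condition (P2) holds on the
three kinds of edges because $b+D_0\equiv b+D_1$ modulo $a_i$, because
$b+D_\epsilon\equiv D_0$ modulo $b+w$ for $w\in D_\epsilon$, and because
$b+w\equiv b+w'$ modulo $w+w'$.

By Theorem~\ref{parity} this is a moment graph. The sign that obstructs
exactness is the one that forces the code of an Adinkra to be doubly even
\cite{DFG}.

\begin{proof}[Proof of Theorem~\ref{example}]
Suppose that $X$ is an exact realization, and give it an invariant metric. For
$w\in D_\epsilon$, let $L_w\subset T_{p_\epsilon}X$ be the line of weight
$b+w$. Let $C_i$ be the circle of color $a_i$ through $p_0$ and $p_1$, and let
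$c_i$ be one of its two arcs between these points.

For $w\in D_0$, consider the subbundle of $TX|_{c_i}$ on which $\ker a_i$ acts
through $b+w$. It is a line bundle, with fiber $L_w$ at $p_0$ and $L_{w+a_i}$
at $p_1$. A unit section of it gives an isometry $L_w\to L_{w+a_i}$. These
isometries and their inverses define an involution $\gamma_i$ of
$L=\bigoplus_{w\in D}L_w$. We claim that
\begin{equation}\label{anti}
\gamma_i\gamma_j=-\gamma_j\gamma_i\qquad(i\ne j).
\end{equation}

Let $H=\ker a_i\cap\ker a_j$, and let $\Sigma$ be the component of $X^H$
through $p_0$. It is a closed surface containing $C_i\cup C_j$. It contains no
$q_w$, since $X^H$ has dimension $3$ at $q_w$. A point of $\Sigma$ whose
isotropy group is larger than $H$ lies in a component of $X^{\ker\rho}$, where
$\rho$ is $a_i$, $a_j$ or $a_i+a_j$. This component lies in $\Sigma$, so by
exactness it contains $p_0$ or $p_1$. It is therefore $C_i$, $C_j$, or one of
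these two points. Consequently $G/H$ acts freely on
$\Sigma^\circ=\Sigma\setminus(C_i\cup C_j)$, and $\Sigma/G$ is a compact
surface with just one boundary circle, the image of $c_i\cup c_j$.

Let $\delta$ be a loop in $\Sigma^\circ/G$ parallel to the boundary. It is zero
in $H_1(\Sigma^\circ/G;\Z_2)$. Since $G/H\cong(\Z_2)^2$, it lifts to a closed
loop $\tilde\delta$ in $\Sigma^\circ$. Lifting the collar between $\delta$ and
the boundary, we see that $\tilde\delta$ is homotopic in $\Sigma$ to the union
of an arc of $C_i$ and an arc of $C_j$. The group $G/H$ permutes the four such
unions transitively, so we may take this union to be $c_i\cup c_j$.

For $w\in D_0$, let $E$ be the subbundle of $TX|_\Sigma$ on which $H$ acts
through $b+w$. Its fiber at $p_0$ is $L_w\oplus L_{w+a_i+a_j}$. After tensoring
with the character $b+w$, the group $H$ acts trivially, and the bundle descends
to $\Sigma^\circ/G$. Its first Stiefel--Whitney class vanishes on $\delta$. So
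$E$ is orientable over $\tilde\delta$, and hence over $c_i\cup c_j$.

Over $c_i$, the bundle $E$ is the orthogonal sum of two of the line bundles
used to define $\gamma_i$, and likewise over $c_j$. Thus $\gamma_j\gamma_i$ is
an orientation preserving isometry of $E_{p_0}$. It exchanges two perpendicular
lines, so it is a rotation through a right angle. Hence
$(\gamma_j\gamma_i)^2=-1$ on $\bigoplus_{w\in D_0}L_w$. Conjugating by
$\gamma_i$ and inverting gives the same identity on
$\bigoplus_{w\in D_1}L_w$. This proves (\ref{anti}).

By (\ref{anti}), the product $\gamma=\gamma_1\cdots\gamma_6$ satisfies
$\gamma^2=(-1)^{15}=-1$. But $a_1+\dots+a_6=0$, so $\gamma$ preserves each real
line $L_w$. This is a contradiction.
\end{proof}

\section{Construction of closed manifolds with torus actions}

A \emph{unitary} $T$-manifold is a compact $T$-manifold $M$ with an invariant
complex structure on $TM\oplus\R^s$, where $T$ acts trivially on $\R^s$. Such
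structures are taken up to homotopy and addition of trivial summands $\C$. We
use two standard facts (see \cite{Co}). For a closed subgroup $H$, the fixed
set $M^H$ is unitary and has a complex normal bundle. If a subquotient torus
$S$ acts freely on $N$, then $TN$ is the sum of the pullback of $T(N/S)$ and a
trivial bundle, so invariant unitary structures on $N$ and on $N/S$ correspond.

We also use a construction of Conner and Floyd \cite{CF}.
\begin{enumerate}
\item[$(*)$] Let $M$ be closed, and let $\nu$ be the normal bundle of $N=M^H$.
Suppose that $N$ bounds a unitary $T$-manifold $N'$ over which $\nu$ extends to
a complex $T$-bundle $\nu'$. Gluing the disc bundle $D(\nu')$ to
$M\times[0,1]$ along $D(\nu)\times\{1\}$ gives a unitary bordism from $M$ to
$(M\setminus\mathrm{int}\,D(\nu))\cup S(\nu')$.
\end{enumerate}

The next lemma is the analogue of Lemma~\ref{bound}. Its proof follows the
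method used by Ossa \cite{O} for circle actions without fixed points.

\begin{lem}\label{circle}
Let $c\ge0$. A closed unitary $T$-manifold $M$ whose isotropy groups have
corank greater than $c$ bounds a unitary $T$-manifold whose isotropy groups
have corank at least $c$.
\end{lem}

\begin{proof}
There are finitely many isotropy groups, so some circle $S\subseteq T$ lies in
none of them. Choose a character $t$ of $T$ which maps $S$ isomorphically onto
$S^1$. Call a $T$-manifold \emph{admissible} if $HS$ has corank at least $c$
for each of its isotropy groups $H$. Then $M$ is admissible. We show that every
closed admissible unitary manifold $M$ with $M^S=\emptyset$ bounds an
admissible one. We use induction on the largest order $h$ of an isotropy group
of $S$.

Let $N$ be the fixed set of $\Z_h\subset S$. The circle $S/\Z_h$ acts freely on
$N$, and $B=N/S$ is an admissible $T$-manifold. Moreover $N$ is the unit circle
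bundle of a complex $T$-line bundle $L$ over $B$, on which $S$ acts through
$t^h$. The normal bundle of $N$ is $\nu=\bigoplus_{0<j<h}\nu_j$, where $\Z_h$
acts on $\nu_j$ through $t^j$. The $T$-bundle
$$E_j=\big((\nu_j\otimes t^{-j})/S\big)\otimes t^j$$
over $B$ pulls back to $\nu_j$, and $S$ acts on it through $t^j$.

Let $P$ be the sphere bundle of $L\oplus\bigoplus_jE_j$. It bounds the disc
bundle, which is admissible because it maps equivariantly to $B$. Outside
$S(L)=N$, the isotropy groups of $S$ on $P$ have order less than $h$. So
$P^{\Z_h}=N$, with normal bundle $\nu$. Give $B$ the unitary structure for
which $P$ and $M$ induce the same structure on $N$.

Apply $(*)$ to $M\sqcup(-P)$, with $H=\Z_h$ and $N'=N\times[0,1]$. We obtain an
admissible bordism to a manifold on which all isotropy groups of $S$ have order
less than $h$. That manifold is empty if $h=1$, and otherwise it bounds by
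induction.
\end{proof}

In odd dimensions one step can be saved. This is where the torus differs from
$(\Z_2)^k$.

\begin{lem}\label{oddbound}
A closed unitary $T$-manifold $M$ of odd dimension, all of whose isotropy
groups have corank at least two, bounds a unitary $T$-manifold with the same
restriction on isotropy groups.
\end{lem}

\begin{proof}
We use induction on the number of isotropy groups of corank exactly two. If
there are none, apply Lemma~\ref{circle} with $c=2$. Otherwise let $H$ be
maximal among them. Then $T/H$ is a two-dimensional torus acting freely on
$M^H$.

Let $N$ be a component of $M^H$. Its normal bundle $\nu$ is complex, so $B=N/T$
is a closed unitary manifold of odd dimension. Decompose $\nu$ under $H$, and
extend each character that occurs to $T$. This gives
$\nu=\bigoplus_\chi\chi\otimes\pi^*E_\chi$, where $\pi:N\to B$ is the
projection and the $E_\chi$ are complex bundles over $B$, say of ranks
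$n_\chi$. The bundles $\pi$ and $E_\chi$ define an element of odd degree in
$$\Omega^U_*\Big(B(T/H)\times\prod_\chi BU(n_\chi)\Big).$$
This space has only even-dimensional cells, and $\Omega^U_*$ vanishes in odd
degrees \cite{Mi}. By the Atiyah--Hirzebruch spectral sequence the element is
zero. Hence $B$ bounds a connected unitary manifold $B'$ over which all these
bundles extend.

We obtain a principal $T/H$-bundle $N'\to B'$ and an extension $\nu'$ of $\nu$.
The fibers of $\nu'$ and $\nu$ are isomorphic representations of $H$. So every
isotropy group of $D(\nu')$ already occurs in $M$, and $H$ does not occur in
$S(\nu')$. Doing this for every component $N$ and applying $(*)$ removes the
isotropy group $H$ and creates no new one.
\end{proof}

It remains to pass from unitary to almost complex structures. For quasitoric
manifolds this was done by Kustarev \cite{Ku}, also by obstruction theory.

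\begin{lem}\label{destab}
Let $X=W\cup_{\partial W}Y$ be a closed $T$-manifold with $Y^T=\emptyset$, and
let $J_W$ be an invariant almost complex structure on $W$. Suppose that
$J_W\oplus i$ extends to an invariant complex structure $J$ on
$\xi=TX\oplus\R^{2s}$. Then $J_W$ extends to a continuous invariant complex
structure on $TX$.
\end{lem}

\begin{proof}
It suffices to lower $s$ by one when $s\ge1$. Let $e_1,e_2$ be the last two
basis vectors of $\R^{2s}$, so that $Je_1=e_2$ over $W$. Both $Je_1$ and $e_2$
are nowhere zero invariant sections of $\xi/\R e_1$. We claim that they are
homotopic through such sections, relative to $W$.

By \cite{I}, $Y$ is obtained from $\partial W$ by attaching equivariant cells
$T/H\times D^j$, and here $H\ne T$. If such a cell lies in a component of $X^H$
of dimension $q$, then $q\ge j+\dim T/H>j$. Over the cell, the $H$-fixed part
of $\xi/\R e_1$ has rank $q+2s-1$. So the obstruction to extending the homotopy
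over the cell lies in $\pi_j(S^{q+2s-2})=0$. This proves the claim.

It follows that the real $T$-bundles $\xi/\langle e_1,Je_1\rangle$ and
$\xi/\langle e_1,e_2\rangle=TX\oplus\R^{2s-2}$ are isomorphic, by an
isomorphism which is the identity over $W$. The first of them is a complex
$T$-bundle, and we transport its structure to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Let $\tau_p$ be the complex representation whose weights are those of the edges
leaving $p$. Orient each edge $e$, say from $p$ to $q$, and let $C_e=\C P^1$,
with $T$ acting through $\alpha(e)$. Its tangent weights are $\alpha(e)$ at $p$
and $-\alpha(e)$ at $q$. For each other edge $e'$ leaving $p$, the weights
$\alpha(e')$ and $\alpha(\theta_e(e'))$ differ by a multiple of $\alpha(e)$. So
a suitable power of the tautological bundle, tensored with a character, has
these weights at $p$ and $q$. Let $\nu_{C_e}$ be the sum of these line bundles.

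Apply Lemma~\ref{plumb} to these blocks. The charts and trivializations in its
proof can be chosen holomorphic, by rescaling the two affine charts of
$\C P^1$. Then all gluing maps are holomorphic. So $W$ has an invariant complex
structure $J_W$, for which $T_pW=\tau_p$ and each $C_e$ is a complex
submanifold.

The boundary $\partial W$ is a closed unitary $T$-manifold of dimension $2m-1$
whose isotropy groups have corank at least two. By Lemma~\ref{oddbound} it
bounds a unitary $T$-manifold $Y$ in which every orbit has dimension at least
two. Put $X=W\cup_{\partial W}(-Y)$. The union of its orbits of dimension at
most one is exactly $Z=\bigcup_eC_e$, and its fixed set is $V_\Gamma$.

After stabilization and a homotopy in a collar of $\partial Y$, the two unitary
structures give an extension of $J_W\oplus i$ to $TX\oplus\R^{2s}$. By
Lemma~\ref{destab}, $J_W$ extends to an invariant complex structure on $TX$.
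Approximate it by a smooth invariant one, leaving it unchanged near $Z$. The
component of $X$ containing $Z$ has all the required properties.
\end{proof}

\end{document}
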